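\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\Q{\mathbb Q}\def\T{\mathbb T}
\def\Prob{\mathbb P}\def\eps{\varepsilon}\def\vs{\varsigma}
\def\bb{\boldsymbol\beta}\def\cN{\mathcal N}\def\fT{\mathfrak T}
\DeclareMathOperator{\mes}{mes}\DeclareMathOperator{\Card}{Card}\DeclareMathOperator{\Var}{Var}

\title[Rational ergodicity for every irrational translation]{Rational ergodicity of the deterministic random walk for every irrational translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The cylinder map of the deterministic random walk is known to be boundedly rationally ergodic when the rotation number $\alpha$ is badly approximable. We prove this for every irrational $\alpha$, and for the discrepancy of every interval whose cylinder map is ergodic, and we find the order of the return sequence. We also show that for a.e.\ $\alpha$ the number of visits to the origin has no limit law, and that rational ergodicity fails for $\{x\}-\frac12$ and for step functions with three or more jumps in general position.
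\end{abstract}
\maketitle

\section{Introduction and statement of main results}
\subsection{Background}
Let $\alpha\in(0,1)$ be irrational, and let $f$ be a function of mean zero on $\T=\R/\Z$ with values in a closed subgroup $G\neq\{0\}$ of $\R$. The {\em cylinder map}
$$T:\T\times G\to\T\times G,\qquad T(x,z)=(x+\alpha,z+f(x))$$
is conservative, and preserves the infinite measure $m=\text{Lebesgue}\times\text{Haar}$. Its iterates are $T^n(x,z)=(x+n\alpha,z+S_n(x))$, where $S_n(x)=\sum_{i=0}^{n-1}f(x+i\alpha)$ for $n\ge0$.

Suppose $T$ is ergodic. For a set $E$ of finite positive measure put
$$V_N^E:=\sum_{n=0}^{N-1}1_E\circ T^n,\qquad A_N(E):=\frac1{m(E)^2}\int_E V_N^E\,dm .$$
No normalization makes $V_N^E$ converge a.e.\ to a positive constant \cite[\S2.4]{Aar}. Aaronson introduced three substitutes. The map $T$ is {\em boundedly rationally ergodic} if $V_N^E/A_N(E)$ is bounded in $L^\infty(E)$ for some $E$. It is {\em rationally ergodic} if this holds with $L^2(E)$ in place of $L^\infty(E)$. It is {\em weakly rationally ergodic} if for some $E$ and all measurable $B,B'\subset E$,
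\begin{equation}\label{WRE}
\frac1{A_N(E)}\sum_{n=0}^{N-1}m(B\cap T^{-n}B')\xrightarrow[N\to\infty]{}m(B)m(B').
\end{equation}
Each property implies the next. The sequence $A_N(E)$ in \eqref{WRE} is unique up to asymptotic equivalence, and is called the {\em return sequence} \cite[\S3.3]{Aar}.

The classical examples come from the discrepancy of an interval:
$$f_\beta:=1_{[0,\beta)}-\beta,\qquad G_\beta:=\overline{\Z+\beta\Z}\qquad(0<\beta<1).$$
Call the resulting map $T_{\alpha,\beta}$. Oren \cite{Oren} proved that it is ergodic iff $\beta\in\Q$ or $1,\alpha,\beta$ are linearly independent over $\Q$. For $\beta=\frac12$ the sums $S_n$ form the {\em deterministic random walk}. The following was shown in \cite{AK} for quadratic $\alpha$, and extended in \cite{ABN}.

\begin{thm}[Aaronson \& Keane; Aaronson, Bromberg \& Nakada]\label{ThOld}
If $\alpha$ is badly approximable, then $T_{\alpha,1/2}$ is boundedly rationally ergodic, with return sequence of order $N/\sqrt{\ln N}$.
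\end{thm}

More is known for quadratic $\alpha$. Bounded rational ergodicity extends to step functions with rational discontinuities \cite{ABC}. The number of visits of the deterministic random walk to zero, divided by $N/\sqrt{\ln N}$, has a non-constant limit law \cite{ADDS}. See also \cite{DS26} on generic points, and \cite{CLP} for specially constructed cocycles which are rationally ergodic along a subsequence.

The rotation numbers in \cite{AK,ABN,ABC,ADDS} form a null set, and the behavior of the visits for typical $\alpha$ is among the open problems in the survey \cite{DF}. So one asks: {\em Is $T_{\alpha,\beta}$ rationally ergodic for a.e.\ $\alpha$? Do its visits to the origin have a limit law for a.e.\ $\alpha$?}

The answer to the first question turns out to be yes, even for every $\alpha$ for which the map is ergodic. The answer to the second is no.

\subsection{Main results}
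Let $a_j$ and $q_j$ be the partial quotients and the principal denominators of $\alpha$. Given $N\ge1$, define $K$ by $q_K\le N<q_{K+1}$, and set
$$\ell_j:=\|q_j\beta\|,\qquad w_j:=\ell_j\min\{a_{j+1},N/q_j\},\qquad \sigma_N^2:=1+\sum_{j=0}^Kw_j^2 .$$
Note that $w_j=a_{j+1}\ell_j$ for $j<K$. For the sums of $f_\beta$, let
$$\Psi_N(x):=\Card\{0\le n<N:|S_n(x)|\le1\}.$$

\begin{thm}\label{ThBRE}
There are absolute constants $c,C>0$ such that for every irrational $\alpha$, every $\beta\in(0,1)$ and every $N\geq1$, the sums of $f_\beta$ satisfy
\begin{equation}\label{Upper}
\sup_{x\in\T,\,z\in\R}\Card\{0\le n<N:|S_n(x)-z|\le1\}\le \frac{CN}{\sigma_N},
\end{equation}
\begin{equation}\label{Lower}
\int_\T\Psi_N(x)\,dx\ge \frac{cN}{\sigma_N}.
\end{equation}
Whenever $T_{\alpha,\beta}$ is ergodic, it is boundedly rationally ergodic, with return sequence of order $N/\sigma_N$.
\end{thm}
\noindent
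One of any two consecutive $q_j$ is odd, so this contains Theorem \ref{ThOld}. For rational $\beta$ and a.e.\ $\alpha$, the return sequence is $N/(\ln N)^{1+o(1)}$, see \S\ref{SSGrowth}.

\begin{thm}\label{ThNoLaw}
Fix $\beta\in(0,1)$. The following holds for a.e.\ $\alpha$.
\begin{enumerate}[(a)]
\item There are $N_i\to\infty$ and $c_i>0$ such that for every $g\in L^1(m)$,
$\frac1{c_i}\sum_{n<N_i}g\circ T_{\alpha,\beta}^n\to\int g\,dm$ almost everywhere.
\item Let $x$ be uniform on $\T$. If $\Psi_N(x)/B_N$ converges in distribution for some constants $B_N>0$, then the limit is zero.
\end{enumerate}
\end{thm}

The last result shows that intervals are exceptional. Call $f$ {\em piecewise smooth} if it is $C^1$ outside a finite set, and its derivative agrees there with a function of bounded variation. Its jump points $\beta_1,\dots,\beta_d$ are in {\em general position} if $1,\beta_2-\beta_1,\dots,\beta_d-\beta_1$ are linearly independent over $\Q$.

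\begin{thm}\label{ThFail}
Let $f$ be piecewise smooth with mean zero. Suppose that either
\begin{enumerate}[(i)]
\item the sum of the jumps of $f$ is not zero, as for $f(x)=\{x\}-\frac12$; or
\item $f$ has at least three jumps, and they are in general position.
\end{enumerate}
Then for a.e.\ $\alpha$ the cylinder map of $f$ on $\T\times\R$ is ergodic, but not weakly rationally ergodic.
\end{thm}

A mean zero piecewise smooth function with exactly two jumps, of opposite values, is cohomologous for a.e.\ $\alpha$ to a multiple of a translate of some $f_\beta$, see \S\ref{SSFail}. So among discontinuous piecewise smooth functions with mean zero and jumps in general position, {\em these are precisely the ones whose cylinder map is rationally ergodic for a.e.\ $\alpha$.} We do not decide the case of three or more jumps in special position with sum zero.

\subsection{The structure of the proofs}
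We build on an idea of Dolgopyat and Sarig \cite{DS}. They showed that for a.e.\ $\alpha$, some partial quotients $a_{k+1}$ are far larger than $a_1+\dots+a_k$, and that the corresponding denominators can be steered into a prescribed set of positive density. At such a scale $S_n$ is nearly linear along progressions of step $q_k$. They used this to find the macroscopic distribution of $S_n$, and so to rule out temporal limit theorems.

We use the same linear pieces to count visits to a bounded window. A piece of slope $\mu$ which crosses the window stays in it for a time proportional to $1/|\mu|$. There are three steps.
\begin{enumerate}[(1)]
\item For $f_\beta$, the slopes at level $j$ are at least $\ell_j$ in absolute value. This handles one large partial quotient. A Fourier estimate combines all the levels, and gives \eqref{Upper}. A moment bound gives \eqref{Lower}.
\item At a dominant partial quotient, the number of visits converges to the local time of an explicit periodic path. The path is determined by $q_k\beta_1,\dots,q_k\beta_d$ modulo one.
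\item We steer $q_k$ so as to choose the path. Theorem \ref{ThNoLaw} comes from observing one path over different time intervals. Theorem \ref{ThFail} comes from paths which are very slow on a short arc.
\end{enumerate}

\subsection{Notation}
We write $\|x\|=\operatorname{dist}(x,\Z)$, $e(x)=e^{2\pi ix}$, $h(x)=\{x\}-\frac12$, and $\mes$ for Lebesgue measure. Haar measure on $G$ is normalized to give $G\cap[-R,R]$ measure $2R+O(1)$. The convergents of $\alpha$ are $p_j/q_j$, with $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(0,1)$, and $\eta_j:=q_j\alpha-p_j$. For $n<0$, $S_n(x):=-S_{-n}(x+n\alpha)$. The notation $u\ll v$ means $|u|\le Cv$. In \S\ref{ScBRE} the constant is absolute.

\section{Ergodic sums along progressions of step $q_j$}
We use the standard facts \cite{Khi} that $q_{j+2}\ge2q_j$ and
\begin{equation}\label{CF}
\frac1{q_j+q_{j+1}}\le|\eta_j|\le\frac1{q_{j+1}},\qquad \|n\alpha\|\ge|\eta_j|\quad(0<n<q_{j+1}).
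\end{equation}
Thus any $q_{j+1}$ consecutive points of an orbit are $|\eta_j|$-separated, and $|\eta_j|\ge1/(2q_{j+1})$. For $f$ of mean zero, the Denjoy--Koksma inequality and the greedy expansion of $r$ in the $q_j$ give
\begin{equation}\label{DK}
|S_{q_j}|\le\Var f,\qquad |S_r|\le(a_1+\dots+a_k)\Var f\quad(0\le r<q_k).
\end{equation}

Consider functions of the form
\begin{equation}\label{Form}
f(x)=\sum_{\nu=1}^db_\nu h(x-\beta_\nu),\qquad \bb:=(\beta_1,\dots,\beta_d).
\end{equation}
For example, $f_\beta(x)=h(x-\beta)-h(x)$. For $\gamma\in\T^d$ put $F_\gamma(y):=\sum_\nu b_\nu h(y-\gamma_\nu)$.

\begin{lem}\label{LmRiemann}
Let $q=q_j$ and $a=a_{j+1}$. If $\|q(x-\beta_\nu)\|\ge1/a$ for all $\nu$, then
$$S_q(x)=F_{q\bb}(qx)+\tfrac12(q-1)\eta_j\sum_\nu b_\nu,\qquad\text{and}\qquad |(q-1)\eta_j|\le 1/a .$$
\end{lem}
\begin{proof}
For $0\le i<q$, the point $x-\beta_\nu+ip_j/q$ is at distance at least $1/(aq)$ from $\Z$. It differs from $x-\beta_\nu+i\alpha$ by $i\eta_j/q$, and $|i\eta_j/q|<1/(aq)$. So the values of $h$ at these two points differ by exactly $i\eta_j/q$. Now sum over $i$, using $\sum_{i<q}h(y+i/q)=h(qy)$.
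\end{proof}

For the rest of this section $f=f_\beta$. Fix $x$ and $j\geq0$, write $q=q_j$, and let
$$\mu_n:=S_{n+q}(x)-S_n(x)=S_q(x+n\alpha).$$
Call $n$ a {\em defect} if $\mu_{n+1}\ne\mu_n$.

\begin{lem}\label{LmDefect}
We have $\ell_j\le|\mu_n|\le2$ for all $n$. Any $q_{j+1}$ consecutive integers contain at most two defects.
\end{lem}
\begin{proof}
The first assertion follows from $\mu_n\in\Z-q\beta$ and \eqref{DK}. Next, $\mu_{n+1}-\mu_n=f(y+\eta_j)-f(y)$ with $y=x+n\alpha$. This vanishes unless $y$ lies in one of two half-open arcs of length $|\eta_j|$, one adjacent to $0$ and one to $\beta$. By \eqref{CF}, each arc contains at most one of $q_{j+1}$ consecutive orbit points.
\end{proof}

The sets $\Z\cap[iq,(i+1)q)$ are called {\em rows}. Take the first $M_0$ rows, and cut after each row that contains a defect. We call the resulting groups of rows {\em runs}. By Lemma \ref{LmDefect},
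\begin{equation}\label{Runs}
\text{the number of runs is at most }3+2M_0/a_{j+1}.
\end{equation}
A run of $u$ rows has a {\em slope} $\mu$, with $\ell_j\le|\mu|\le2$, such that
\begin{equation}\label{Linear}
S_{n+iq}(x)=S_n(x)+i\mu\qquad(n\text{ in its first row},\ 0\le i<u).
\end{equation}

\section{Proof of Theorem \ref{ThBRE}}\label{ScBRE}
\subsection{Statement of the lemmas and plan of proof}
In this section $f=f_\beta$. Let $Q_N$ be the left side of \eqref{Upper} divided by $N$. For $|t|\le\frac14$ and $H>0$, set
$$\Phi_t(H):=\sup\Bigl\{\frac1M\Bigl|\sum_{n=0}^{M-1}e(tS_n(x))\Bigr|:\ x\in\T,\ M\in\N,\ M\ge H\Bigr\}.$$
This is non-increasing in $H$, and at most one. Because $x$ is free, the sum of $e(tS_n(x))$ over {\em any} $M\ge H$ consecutive times has modulus at most $M\Phi_t(H)$.

We need three lemmas.

\begin{lem}\label{LmOne}
$Q_N\le21/w_j$ for every $0\le j\le K$.
\end{lem}

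\begin{lem}\label{LmContract}
There is an absolute $c_1>0$ such that for all $|t|\le\frac14$:
\begin{enumerate}[(a)]
\item if $a_{j+1}\ge100$, then $\Phi_t(q_{j+1})\le\bigl(1+c_1t^2a_{j+1}^2\ell_j^2\bigr)^{-1/2}\,\Phi_t(q_j)$;
\item if $q_j\ge4$, then $\Phi_t(4q_j)\le\bigl(1-\frac15t^2\ell_j^2\bigr)\Phi_t(q_j/8)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{LmMoment}
$\int_\T|S_n|\,dx\ll\sigma_N$ for all $0\le n<N$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{ThBRE} given Lemmas \ref{LmOne}--\ref{LmMoment}]
The function
$$u\mapsto\int_{-1/4}^{1/4}(1-4|t|)e(tu)\,dt=\frac14\Bigl(\frac{\sin(\pi u/4)}{\pi u/4}\Bigr)^2$$
is non-negative, and is bounded below on $[-1,1]$. Evaluating it at $S_n(x)-z$ and summing gives Esseen's inequality
\begin{equation}\label{Esseen}
Q_N\ll\int_{-1/4}^{1/4}\Phi_t(N)\,dt .
\end{equation}
Let $J:=\{j<K:a_{j+1}\ge100\}$, $X^2:=\sum_{j\in J}w_j^2$ and $Y^2:=1+\sum_{j\le K}\ell_j^2$. Then $\sigma_N\ll w_K+X+Y$. Lemma \ref{LmOne} gives $Q_Nw_K\ll1$. So \eqref{Upper} follows from the next two claims.

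\medskip\noindent{\sc Claim 1.} $Q_NX\ll1$.

If $w_j\ge X/2$ for some $j\in J$, use Lemma \ref{LmOne}. Otherwise the numbers $\lambda_j:=4w_j^2/X^2$, $j\in J$, lie in $[0,1]$ and add up to $4$. By Lemma \ref{LmContract}(a) and the inequality $1+\lambda u\ge(1+u)^\lambda$, valid for $u\geq0$ and $0\le\lambda\le1$,
$$\Phi_t(N)\le\prod_{j\in J}(1+c_1t^2w_j^2)^{-1/2}\le\bigl(1+\tfrac14c_1t^2X^2\bigr)^{-2}.$$
Now apply \eqref{Esseen}. (This separation of a dominant term is familiar from cube slicing \cite{Ball}.)

\medskip\noindent{\sc Claim 2.} $Q_NY\ll1$.

All but at most eight indices $j\le K$ satisfy $4\le q_j\le N/4$. Among these, choose the residue class modulo $10$ on which $\sum\ell_j^2$ is largest. Since $4q_j\le q_{j+10}/8$, Lemma \ref{LmContract}(b) can be iterated along this class. This gives $\Phi_t(N)\ll\exp(-t^2Y^2/50)$, and we apply \eqref{Esseen} again.

\medskip
We turn to \eqref{Lower}. By Lemma \ref{LmMoment} and Markov's inequality, there are an absolute $C'$ and a set of $x$ of measure at least $\frac12$, on which $|S_n(x)|\le C'\sigma_N$ for at least half of the $n<N$. Cover $[-C'\sigma_N,C'\sigma_N]$ by $O(\sigma_N)$ unit intervals. For such $x$, Cauchy--Schwarz gives $\gg N^2/\sigma_N$ pairs $(n,n')\in[0,N)^2$ with $|S_{n'}(x)-S_n(x)|\le1$. On the other hand $S_{n'}(x)-S_n(x)=S_{n'-n}(x+n\alpha)$, so the integral of the number of these pairs is at most $2N\int\Psi_N$. This proves \eqref{Lower}.

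Finally let $E=\T\times(G_\beta\cap[-1,1])$, so $2\le m(E)\le3$. By \eqref{Upper}, $V_N^E\le CN/\sigma_N$ everywhere. If $|S_n(x)|\le1$, then the set of $z\in G_\beta$ with $|z|\le1$ and $|z+S_n(x)|\le1$ has Haar measure at least one. Hence $\int_EV_N^E\,dm\ge\int\Psi_N\ge cN/\sigma_N$. So $A_N(E)$ is of order $N/\sigma_N$, and $V_N^E/A_N(E)$ is bounded.
\end{proof}

\subsection{Proof of Lemma \ref{LmOne}}
Let $q=q_j$, and assume $\ell_j>0$. Cover $[0,N)$ by $\lceil N/q\rceil\le2N/q$ rows. By \eqref{Runs}, there are at most
$$3+\frac{4N}{a_{j+1}q}\le\frac{7N}{q\min\{a_{j+1},N/q\}}$$
runs. By \eqref{Linear}, the values of $S_n$ on a run form $q$ arithmetic progressions, with step at least $\ell_j$ in absolute value. Each has at most $2/\ell_j+1\le3/\ell_j$ terms in $[z-1,z+1]$. The total is at most $21N/w_j$.\hfill$\Box$

\subsection{Proof of Lemma \ref{LmContract}}
Let $D_u(\theta):=\sum_{i<u}e(i\theta)$. For $|\theta|\le\frac12$,
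\begin{equation}\label{Dir}
|D_u(\theta)|\le\frac1{2|\theta|}\quad(u\ge1),\qquad |D_u(\theta)|\le\frac u{\sqrt{1+u^2\theta^2}}\quad(u\ge2).
\end{equation}
The first bound is standard, and implies the second when $u|\theta|\ge1$. When $\frac12\le u|\theta|\le1$, use $|D_u|\le1/\sin(\pi/2u)\le u/\sqrt2$. When $u|\theta|\le\frac12$, use
$$|D_u|^2=\sum_{i,i'<u}\cos2\pi(i-i')\theta\le u^2-8\theta^2\sum_{i,i'<u}(i-i')^2\le u^2(1-u^2\theta^2).$$
Write $q=q_j$, $a=a_{j+1}$, $\ell=\ell_j$, and assume $t\ell\ne0$. By Lemma \ref{LmDefect}, $|t|\ell\le|t\mu_n|\le\frac12$ for all $n$.

\medskip\noindent{\em Part (a).} Let $M\ge q_{j+1}$, and put $\rho:=M/q\ge a$ and $s:=|t|a\ell$. Split $[0,M)$ into $M_0=\lfloor\rho\rfloor-1$ rows and a final interval with length in $[q,2q)$. By \eqref{Runs} there are at most $5\rho/a$ runs. Let $u_i$ be their numbers of rows and $\mu^{(i)}$ their slopes. By \eqref{Linear},
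$$\frac1M\Bigl|\sum_{n<M}e(tS_n(x))\Bigr|\le\Theta\,\Phi_t(q),\qquad\Theta:=\frac1\rho\Bigl(\sum_i|D_{u_i}(t\mu^{(i)})|+\rho-M_0\Bigr).$$
The first bound in \eqref{Dir} gives $\Theta\le\frac5{2s}+\frac2a\le\frac3s$. If $s\ge6$, this is at most $(1+s^2/12)^{-1/2}$.

The runs with $u_i<a/20$ contain at most $\rho/4$ rows in total, and $M_0\ge3\rho/4$. So the other runs contain at least $\rho/2$ rows. Apply the second bound in \eqref{Dir} to these, and $|D_u|\le u$ to the short ones. We get
$$\Theta\le\tfrac12+\tfrac12(1+s^2/400)^{-1/2}.$$
For $s\le6$ this is at most $(1+c_1s^2)^{-1/2}$, provided $c_1$ is small.

\medskip\noindent{\em Part (b).} Let $M\ge4q$. Split $[0,M)$ into intervals of length $2q$ and a final interval with length in $[q,3q)$. There are at least $M/(5q)$ intervals of length $2q$. Cut the first half of each into four subintervals of length at least $q/8$, and cut the second half into their translates by $q$.

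The first half contains at most two defects, so one of its subintervals $I$ contains none. Then $\mu_n$ has a constant value $\mu$ on $I$, and
$$\Bigl|\sum_{n\in I\cup(I+q)}e(tS_n(x))\Bigr|\le2|\cos\pi t\mu|\,|I|\,\Phi_t(q/8)\le2(1-4t^2\ell^2)\,|I|\,\Phi_t(q/8).$$
Bound the sum over every other piece by its length times $\Phi_t(q/8)$. Each interval of length $2q$ saves at least $qt^2\ell^2\Phi_t(q/8)$, and (b) follows.\hfill$\Box$

\subsection{Proof of Lemma \ref{LmMoment}}
Write $n=iq_K+r$ with $0\le r<q_K$. Then $i\le\min\{a_{K+1},N/q_K\}$. By Lemma \ref{LmRiemann}, $S_{q_K}(x)=f_{\{q_K\beta\}}(q_Kx)$ outside a set of measure $4/a_{K+1}$, where $f_0:=0$. Hence $\|S_{q_K}\|_1\le2\ell_K+8/a_{K+1}$, and $\|S_{iq_K}\|_1\le2w_K+8$.

It remains to show that $\|S_r\|_2\ll\sigma_N$. By Parseval's identity,
$$\|S_r\|_2^2\ll\sum_{k\ge1}\frac{\|k\beta\|^2}{k^2}\min\{q_K^2,\|k\alpha\|^{-2}\},$$
a truncation of the series studied by Petersen \cite{Pet}. By \eqref{CF}, the minimum sums to $O(q_K^2)$ over any $q_K$ consecutive $k$. So the terms with $k\ge q_K$ contribute $O(1)$. The following two claims take care of the others.

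\medskip\noindent{\sc Claim 1.} Let $j<K$ and $\lambda:=\ell_j+\ell_{j-1}$, with $\ell_{-1}=0$. Then
$$\sum_{q_j\le k<q_{j+1}}\frac{\|k\beta\|^2}{k^2\|k\alpha\|^2}\ll w_j^2+\lambda .$$

\noindent{\sc Proof:} Write $q=q_j$, $a=a_{j+1}$, and $\theta=k\alpha-p$ with $|\theta|=\|k\alpha\|$. There are integers $u,v$ with $(k,\theta)=u(q_j,\eta_j)+v(q_{j-1},\eta_{j-1})$. These two vectors have determinant $\pm1$. By Cramer's rule and \eqref{CF},
$$|u|\le k/q+q|\theta|,\qquad|v|\le k/q_{j+1}+q|\theta| .$$
Therefore
\begin{equation}\label{kbeta}
\|k\beta\|\le|u|\ell_j+|v|\ell_{j-1}\le(k/q)\ell_j+(1+q|\theta|)\lambda .
\end{equation}
There are three kinds of terms.

(1) $q|\theta|\ge\frac12$. For each $1\le b\le a$ and $s\ge1$, there are $O(1)$ values of $k\in[bq,(b+1)q)$ with $s\le2q|\theta|<s+1$. By \eqref{kbeta}, the contribution is
$$\ll\sum_{b\le a}\sum_{s\ge1}\frac{b^2\ell_j^2+\min\{1,s\lambda\}^2}{b^2s^2}\ll a\ell_j^2+\lambda .$$

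(2) $q|\theta|<\frac12$ and $k\le q_{j+1}/2$. Then $|v|<1$, so $v=0$, $k=uq$ and $\theta=u\eta_j$. Since $q|\eta_j|\ge1/(a+2)$, the term is $O(w_j^2/u^2)$. These add up to $O(w_j^2)$.

(3) $q|\theta|<\frac12$ and $k>q_{j+1}/2$. Then $\|k\beta\|\ll w_j+\lambda$ by \eqref{kbeta}. The numbers $\theta$ are $|\eta_j|$-separated from each other and from $0$, and $k|\eta_j|\ge\frac14$. So $\sum(k\theta)^{-2}\ll1$. As $\lambda\le1$, the contribution is $O(w_j^2+\lambda)$.

\medskip\noindent{\sc Claim 2.} $\sum_{j<K}\ell_j\ll\sigma_N^2$.

\medskip\noindent{\sc Proof:} We use a recursion in the spirit of \cite{KL}. Call $j<K$ {\em small} if $w_j<\frac14$. At most $16\sigma_N^2$ indices are not small. So it suffices to show that $\sum\ell_j\ll1$ over any interval of small indices.

Let $x_j\in(-\frac12,\frac12]$ represent $q_j\beta$ modulo one. If $j$ and $j+1$ are small, then $|a_{j+2}x_{j+1}+x_j|<\frac12$, and so
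$$x_{j+2}=a_{j+2}x_{j+1}+x_j .$$
Let $j_*$ be the first index of the interval with $x_{j_*}x_{j_*+1}\ge0$, or its last index if there is none. From $j_*$ onwards the signs agree, and $\ell_{j+2}\ge\ell_{j+1}+\ell_j$. Up to $j_*$ they alternate, and $\ell_j\ge\ell_{j+1}+\ell_{j+2}$. By telescoping, each of the two parts has sum at most three times its largest term, which is less than $\frac14$.\hfill$\Box$

\subsection{The typical return sequence}\label{SSGrowth}
Let $\beta$ be rational with denominator $v$. We check that $\sigma_N=(\ln N)^{1+o(1)}$ for a.e.\ $\alpha$. Almost surely $K$ is of order $\ln N$, and $a_1+\dots+a_{K+1}\le K^{1+o(1)}$, by \cite{Khi} and \eqref{DV} below. This gives the upper bound.

Consecutive denominators are coprime, so $\ell_j\ge1/v$ for at least $\lfloor K/2\rfloor$ indices $j<K$. Given $a_1,\dots,a_j$, which determine $\ell_j$, the probability that $a_{j+1}\ge A$ is at least $1/A$ for every $A\in\N$. Take $A=\lceil K^{1-\eps}\rceil$. The probability that $a_{j+1}<A$ at all these indices is at most $(1-1/A)^{\lfloor K/2\rfloor}$, which is summable in $K$. The lower bound follows from the Borel--Cantelli lemma.

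\section{Visits at a dominant partial quotient}
\subsection{Steering the denominators}
Let $f$ be as in \eqref{Form}, and let $\fT$ be the closure of $\{n\bb:n\in\N\}$ in $\T^d$. A sequence of indices $k\to\infty$ is {\em dominant of type $\gamma$} if, along it,
$$\frac{a_{k+1}}{a_1+\dots+a_k}\to\infty,\qquad q_k\bb\to\gamma,\qquad \eta_k\text{ has a constant sign }\vs .$$

\begin{lem}\label{LmSteer}
For a.e.\ $\alpha$, there is a dominant sequence of type $\gamma$ for every $\gamma\in\fT$.
\end{lem}
This is the construction of \cite[\S3]{DS}, with one change. There, a bounded multiple of $q_k$ is placed in the prescribed set. We need $q_k$ itself to lie in it, and obtain this from the Duffin--Schaeffer theorem; compare \cite{FH}.

\begin{proof}
Let $U$ be a non-empty open subset of $\fT$. Translation by $\bb$ is minimal on $\fT$, so $\cN:=\{n\in\N:n\bb\in U\}$ has bounded gaps. Since $\sum_{n\le X}n/\varphi(n)\ll X$, where $\varphi$ is Euler's function, Cauchy--Schwarz gives
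$$\sum_{n\le X,\ n\in\cN}\frac{\varphi(n)}n\gg X\qquad\text{for large }X .$$
Let $\psi(n):=1_\cN(n)/(n\ln n\,\ln\ln n\,\ln\ln\ln n)$ for $n\ge100$, and $\psi(n):=0$ otherwise. Summation by parts shows that
$$\sum\psi(n)=\infty,\qquad \liminf_{X\to\infty}\frac{\sum_{n\le X}\psi(n)\varphi(n)/n}{\sum_{n\le X}\psi(n)}>0 .$$
Under these two conditions, the theorem of Duffin and Schaeffer \cite{DuS} says that for a.e.\ $\alpha$ there are infinitely many coprime $p,n$ with $|n\alpha-p|<\psi(n)$. By Legendre's criterion, $p/n$ is a convergent $p_k/q_k$ once $n$ is large. Then $q_k\in\cN$. By \eqref{CF} and the exponential growth of $q_k$, also $a_{k+1}\gg k\ln k\,\ln\ln k$.

Diamond and Vaaler \cite{DV} proved that for a.e.\ $\alpha$,
\begin{equation}\label{DV}
a_1+\dots+a_{k+1}-\max_{j\le k+1}a_j\sim\frac{k\ln k}{\ln2}.
\end{equation}
So for our large $k$ the maximum is $a_{k+1}$, and $a_{k+1}/(a_1+\dots+a_k)\gg\ln\ln k$. Apply this to a countable base of open sets $U$, diagonalize, and pass to a subsequence on which the sign of $\eta_k$ is constant.
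\end{proof}

\subsection{The local time}
Fix a dominant sequence of type $\gamma$, and write $q=q_k$, $\eta=\eta_k$, $F=F_\gamma$. Assume that $F$ has finitely many zeros. Let $Z$ be the set formed by these zeros and the points $\gamma_\nu$. Let $P:\T\to\R$ be a primitive of $F$. It is strictly monotone on each component of $\T\setminus Z$, and therefore at most $\Card(Z)$-to-one.

Call $s\in\R$ {\em admissible} if $P(y+s)\ne P(y)$ for a.e.\ $y$. By Fubini's theorem almost every $s$ is admissible. The admissible set is symmetric, and does not contain $0$. For admissible $s_1<s_2$ define the {\em local time}
$$\Lambda_{s_1,s_2}(y):=\sum_{\substack{t\in[s_1,s_2]\\P(y+\vs t)=P(y)}}\frac1{|F(y+\vs t)|}.$$
We call the $t$ in this sum {\em crossings}. Their number is at most $\kappa_0:=\Card(Z)(s_2-s_1+1)$. Call $y$ {\em regular} if $P(y)\notin P(Z)$ and neither $s_1$ nor $s_2$ is a crossing. The regular points form an open set of full measure, on which $\Lambda_{s_1,s_2}$ is finite and continuous.

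\begin{prop}\label{PrLocal}
Suppose the cylinder map $T$ of $f$ on $\T\times G$ is ergodic. Let $g\in L^1(m)$, and let $\Prob$ be a probability measure absolutely continuous with respect to $m$. Along the dominant sequence,
$$\frac1q\sum_{s_1\le n|\eta|<s_2}g(T^n(x,z))-\Lambda_{s_1,s_2}(qx)\int g\,dm\longrightarrow0\quad\text{in $\Prob$-probability.}$$
Moreover $\Lambda_{s_1,s_2}(qx)$ converges in distribution to $\Lambda_{s_1,s_2}(y)$, with $y$ uniform on $\T$.
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda_{s_1,s_2}$. By the Riemann--Lebesgue lemma, $qx$ is asymptotically uniform under $\Prob$. As $\Lambda$ is a.e.\ continuous, this gives the last assertion. For $R\geq1$ let $W_R:=\T\times(G\cap[-R,R])$ and
$$C_R(x,z):=\Card\{n:\ s_1\le n|\eta|<s_2,\ |z+S_n(x)|\le R\}.$$

\medskip\noindent{\sc Claim.} Let $x,z$ depend on $k$, with $z$ bounded and $qx\to y$, where $y$ is regular. Then $\limsup|C_R/q-2R\Lambda(y)|\le\kappa_0$.

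\medskip\noindent{\sc Proof:} Put $\tau:=1/(q|\eta|)$, so that $\tau\sim a_{k+1}$. For $0\le r<q$ let $u_r(i):=z+S_{iq+r}(x)$. We consider only $|i|=O(\tau)$, and all estimates are uniform in $r$ and $i$. With $n=iq+r$ we have
$$u_r(i+1)-u_r(i)=S_q(x+n\alpha),\qquad q(x+n\alpha)=y+\vs i/\tau+o(1)\pmod 1 .$$
These increments are bounded by \eqref{DK}. By Lemma \ref{LmRiemann}, they equal $F(y+\vs i/\tau)+o(1)$ as long as $y+\vs i/\tau$ stays outside a fixed neighborhood of the $\gamma_\nu$. That neighborhood can be taken as small as we like. Also $u_r(0)=o(\tau)$, by \eqref{DK} and dominance. Summing the increments,
\begin{equation}\label{Path}
u_r(i)/\tau=\vs\bigl(P(y+\vs i/\tau)-P(y)\bigr)+o(1).
\end{equation}

Fix a small $\delta>0$. By \eqref{Path}, for large $k$, a time counted in $C_R$ must have $i/\tau$ within $\delta$ of a crossing $t_0\in(s_1,s_2)$. In that range the increments equal $F(y+\vs t_0)+O(\delta)+o(1)$, and $F(y+\vs t_0)\ne0$. So $u_r$ is monotone there. By \eqref{Path} it passes from one side of $[-R,R]$ to the other. The number of its terms in $[-R,R]$ therefore differs by at most one from
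$$\frac{2R}{|F(y+\vs t_0)|}\bigl(1+O(\delta)+o(1)\bigr).$$
Sum over $t_0$ and $r$, and then let $\delta\to0$. The claim follows.

\medskip
By compactness, the claim holds uniformly for bounded $z$ and $qx$ in a compact set of regular points, with $\Lambda(qx)$ in place of $\Lambda(y)$. Hence
\begin{equation}\label{Window}
\Prob\bigl(|C_R/q-2R\Lambda(qx)|>\kappa_0+1\bigr)\to0 .
\end{equation}
Take an admissible $s>\max\{|s_1|,|s_2|\}$, and let $\widetilde C_R$ count the visits to $W_R$ with $-s\le n|\eta|<s$. By \eqref{Window} for $(-s,s)$, the variables $\widetilde C_R/q$ are tight.

The function $g_R:=g-\bigl(\int g\,dm\bigr)1_{W_R}/m(W_R)$ has integral zero. Its sum over $s_1\le n|\eta|<s_2$ is a sum or difference of two one-sided ergodic sums. By Hopf's ratio ergodic theorem for $T$ and $T^{-1}$ \cite[\S2.2]{Aar}, it is $o(\widetilde C_R)$ almost everywhere, and hence $o(q)$ in probability. Thus
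$$\frac1q\sum_{s_1\le n|\eta|<s_2}g\circ T^n=\frac{C_R}{q\,m(W_R)}\int g\,dm+o(1)\quad\text{in probability.}$$
Now use \eqref{Window} and $m(W_R)=2R+O(1)$, and let $R\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{ThNoLaw} and \ref{ThFail}}
\subsection{Proof of Theorem \ref{ThNoLaw}}
For a.e.\ $\alpha$ the map $T=T_{\alpha,\beta}$ is ergodic, and there is a dominant sequence of type $\gamma=\bb=(\beta,0)$. Then $F=f_\beta$. The path $P$ rises with slope $1-\beta$ on $[0,\beta]$, and falls with slope $-\beta$ on $[\beta,1]$. So for a.e.\ $y$ there are two crossings per period, of total weight $\kappa:=\frac1\beta+\frac1{1-\beta}$. Write $W=W_1$ and $V_N=V_N^W$.

\medskip\noindent{\em Part (a).} Take admissible numbers $0<s_0<1<s$. Almost everywhere,
$$|\Lambda_{s_0,s}-\kappa s|\le2\kappa,\qquad\Lambda_{-s_0,s_0}\le2\kappa .$$
Fix a probability $\Prob$ equivalent to $m$, and let $N=\lceil s/|\eta|\rceil$. By Proposition \ref{PrLocal},
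$$\Prob\Bigl(\Bigl|\frac{V_N}{q\,m(W)}-\kappa s\Bigr|>5\kappa\Bigr)\to0 .$$
For each $i$ choose an admissible $s>i$, and then an index $k>i$ of the dominant sequence for which this probability is less than $2^{-i}$. Let $N_i$ be the corresponding $N$, and let $c_i:=\kappa sq_k$. By the Borel--Cantelli lemma, $V_{N_i}/c_i\to m(W)$ almost everywhere. Hopf's theorem extends this to every $g\in L^1(m)$.

\medskip\noindent{\em Part (b).} The number $\Psi_N(x)$ counts the visits of the orbit of $(x,z)$ to $\T\times(G_\beta\cap[z-1,z+1])$. Apply Hopf's theorem to countably many intervals, and approximate from both sides if $G_\beta=\R$. This gives $\Psi_N(x)\sim V_N(x,z)$ for a.e.\ $(x,z)$. So we may replace $\Psi_N$ by $V_N$, distributed according to the normalized restriction of $m$ to $W$.

Suppose $V_N/B_N$ converges in distribution to a limit which is not identically zero. By (a), the limit is a positive constant. After rescaling, $V_N/B_N\to1$ in probability.

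Take admissible $0<s_1<s_2<1$, and let $N'=\lceil s_1/|\eta|\rceil$ and $N''=\lceil s_2/|\eta|\rceil$. Proposition \ref{PrLocal} for $(-s_2,s_2)$ shows that $V_{N''}/q$ is tight. Hence $B_{N'},B_{N''}=O(q)$, and
$$\frac{V_{N''}-V_{N'}}q-\frac{B_{N''}-B_{N'}}q\to0\quad\text{in probability.}$$
The first fraction converges in distribution to $m(W)\Lambda_{s_1,s_2}$, and the second is not random. So $\Lambda_{s_1,s_2}$ is a.e.\ constant.

But for $y\in(0,\beta)$ the only crossing in $(0,1)$ is $t=1-y/\beta$ if $\vs=+1$, and $t=y/\beta$ if $\vs=-1$. So $\Lambda_{s_1,s_2}$ is positive on a set of positive measure, and zero on another. This is a contradiction.\hfill$\Box$

\subsection{Proof of Theorem \ref{ThFail}}\label{SSFail}
Let the jump of $f$ at $\beta_\nu$ be $-b_\nu$. The difference $f-\sum b_\nu h(\cdot-\beta_\nu)$ agrees a.e.\ with a continuous piecewise smooth function of mean zero. For a.e.\ $\alpha$, such a function equals $\phi(x+\alpha)-\phi(x)$ with $\phi$ continuous \cite[Proposition 2.1]{DS}. The change of variables $(x,z)\mapsto(x,z-\phi(x))$ preserves $m$. So we may assume that $f$ has the form \eqref{Form}, and after a translation, that $\beta_1=0$. Fix $\alpha$ as in Lemma \ref{LmSteer}. We first choose the types $\gamma$.

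\medskip\noindent{\em Case (i).} Take $\gamma=0\in\fT$. Then $F_\gamma=(\sum b_\nu)h$ is a non-zero multiple of $h$.

\medskip\noindent{\em Case (ii).} We may assume that $\sum b_\nu=0$, so every $F_\gamma$ is a step function. General position gives $\fT=\{0\}\times\T^{d-1}$. Thus, up to a common rotation, the jumps of $F_\gamma$ can be placed anywhere.

Since $d\ge3$, two jumps $J_1,J_2$ have the same sign. Put them at the left and right ends of an arc of length $\eps$, and put all the other jumps at a single point outside this arc. Then $F_\gamma$ takes the values $v-J_1,\ v,\ v+J_2$ on three consecutive arcs, of lengths $\lambda_-,\eps,\lambda_+$. As $F_\gamma$ has mean zero, $v=\lambda_-J_1-\lambda_+J_2$. When the third point moves, $v$ sweeps the open interval between $(1-\eps)J_1$ and $-(1-\eps)J_2$. For small $\eps$, let $\gamma(\eps)$ be a type for which $v=\eps^3$.

\medskip\noindent{\sc Claim 1.} $T$ is ergodic.

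\medskip\noindent{\sc Proof:} We use two standard facts. The essential values of $f$ form a closed subgroup of $\R$, which equals $\R$ iff $T$ is ergodic \cite{Sch}. If $\|q\alpha\|\to0$ and the laws of $S_q$ converge to a probability measure on $\R$, then its support consists of essential values \cite{LPV}.

By Lemma \ref{LmRiemann}, along a dominant sequence of type $\gamma$ the laws of $S_q$ converge to the law of $F_\gamma$. In case (i) its support is an interval. In case (ii) its support contains $v$, and $v$ ranges over an interval. Either way, the group of essential values is $\R$.

\medskip
Assume now, for a contradiction, that \eqref{WRE} holds for some $E$. Let $\Prob$ be the normalized restriction of $m$ to $E$, and write $V_N=V_N^E$, $A_N=A_N(E)$.

\medskip\noindent{\sc Claim 2.} There is $\delta>0$ such that $\Prob(V_N\ge\delta A_N)\ge\delta$ for all large $N$.

\medskip\noindent{\sc Proof:} If not, there are $N_i\to\infty$ with $\Prob(V_{N_i}\ge2^{-i}A_{N_i})<2^{-i}$. Let $B\subset E$ be the set where $V_{N_i}<2^{-i}A_{N_i}$ for all $i\ge2$. Then $\Prob(B)\ge\frac12$, but $\int_BV_{N_i}\,dm/A_{N_i}\to0$. This contradicts \eqref{WRE} with $B'=E$.

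\medskip\noindent{\sc Claim 3.} Let $\gamma\in\fT$ be such that $F_\gamma$ has finitely many zeros. Let $s>0$ be admissible, and let $\Lambda=\Lambda_{-s,s}$. For every number $0<M<\int\Lambda$,
\begin{equation}\label{Test}
\mes\{y:\ m(E)\Lambda(y)\ge\delta M/2\}\ge\delta .
\end{equation}

\noindent{\sc Proof:} Let $N=\lceil s/|\eta|\rceil$ and $\widetilde V:=\sum_{|n|<N}1_E\circ T^n$. Then $V_N\le\widetilde V$. Since $m(E\cap T^nE)=m(E\cap T^{-n}E)$, also $\int\widetilde V\,d\Prob\le2m(E)A_N$. By Proposition \ref{PrLocal}, $\widetilde V/q$ converges in distribution to $m(E)\Lambda$ along a dominant sequence of type $\gamma$. Fatou's lemma now gives $A_N\ge Mq/2$ for large $k$. By Claim 2, $\Prob(\widetilde V/q\ge\delta M/2)\ge\delta$ for large $k$. Passing to the limit gives \eqref{Test}.

\medskip
The point $t=0$ is always a crossing, so $\Lambda\ge1/|F_\gamma|$.

In case (i), this gives $\int\Lambda=\infty$. So \eqref{Test} holds for every $M$, which is impossible because $\Lambda$ is finite almost everywhere.

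In case (ii), take $\gamma=\gamma(\eps)$ and an admissible $s<\eps$. The short arc gives $\int\Lambda\ge\eps^{-2}$, so we may take $M=1/\eps$. Suppose $y$ is at distance more than $\eps$ from the three jump points. Then $y$ is not in the short arc, and $t=0$ is its only crossing. Hence $\Lambda(y)\le2/\min\{|J_1|,|J_2|\}$ when $\eps$ is small. So for small $\eps$ the set in \eqref{Test} has measure at most $6\eps$. Since $\delta$ does not depend on $\eps$, this is again a contradiction.\hfill$\Box$

\end{document}
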